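\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Logarithmic bounds in Zaremba's problem for powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The folding lemma produces fractions with denominator $m^n$ whose partial quotients are at most about as large as $m$. We show that changing one base-$m$ digit of the numerator can reduce all these partial quotients at once. Over any finite field, every power of a polynomial of degree $d$ is then the denominator of a reduced fraction with partial quotients of degree $O(\log 2d)$, uniformly in the field and the exponent. Over a non-prime field, a bound for a polynomial passes without loss to all its even powers. For a Gaussian prime $\pi$ we obtain fractions with denominator $\pi^n$ and Hurwitz partial quotients $O(\sqrt{\log 2n\,\log|\pi|})$. For a rational prime $p$ we obtain the explicit bound $36\log_2(2n)\log p$, to be compared with Shulga's radical bound $p-1$.
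\end{abstract}

\maketitle

\section{Introduction and main results}

For coprime integers $1\le a<q$, write $a/q=[a_1,\ldots,a_r]$ for the regular continued fraction with $a_r\ge2$, and put
$$
K(a/q)=\max(a_1,\ldots,a_r),\qquad K(q)=\min_{\gcd(a,q)=1}K(a/q).
$$
Zaremba \cite{Zaremba} conjectured that $K(q)$ is bounded, and more precisely that $K(q)\le5$.

An averaging argument of Korobov \cite{Korobov} gives $K(q)\ll\log q$ for prime $q$. Moshchevitin, Murphy and Shkredov \cite{MMS} gained a factor $\log\log q$ for a class of denominators that includes large primes and high prime powers. Bourgain and Kontorovich \cite{BK} proved that $K(q)\le50$ for almost all $q$, and Huang \cite{Huang} lowered $50$ to $5$. In recent preprints, Shkredov \cite{Shkredov} and Zhang \cite{Zhang} announce that $K(q)$ is bounded by a large absolute constant. We do not use their results.

Small explicit bounds for individual families come from folding. Niederreiter \cite{N86} proved that $K(2^n),K(3^n)\le3$ and $K(5^n)\le4$. Shulga extended this approach to all denominators, in terms of the product $\rad(q)$ of the primes dividing $q$.

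\begin{theorem}[Shulga \cite{Shulga}]\label{shulga}
If $q\ge2$ is neither a power of $2$ nor a power of $3$, then $K(q)\le\rad(q)-1$.
\end{theorem}

For $q=p^n$, averaging and folding thus lead to bounds of size $n\log p$ and $p$. The first is poor in the exponent and the second in the base. In this paper we combine the two methods and obtain bounds that are at most logarithmic in each. The argument also applies to polynomials and to Gaussian integers, where, as far as we know, no absolute bound has been announced. Our main results concern these two settings.

Let $\F$ be a field with $Q$ elements and characteristic $\ell$. For a non-constant $f\in\F[x]$ and $a$ coprime to $f$, let $\kappa(a/f)$ be the largest degree among the partial quotients $a_1,\ldots,a_r$ of $a/f=[a_0;a_1,\ldots,a_r]$. Let $\kappa(f)$ be its minimum over $a$. The polynomial form of Zaremba's conjecture asserts that $\kappa(f)$ is bounded; see \cite{Malagoli} for a survey. Niederreiter \cite{N87} showed that $\kappa(x^n)=1$. Mesirov and Sweet \cite{MS} showed that $\kappa(f)\le2$ for irreducible $f$ over the field with two elements. Improving a result of Blackburn \cite{Blackburn}, Friesen \cite{Friesen} proved that $\kappa(f)=1$ whenever $\deg f\le Q/2$.

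If $\deg g=d$, then averaging gives $\kappa(g^n)\ll\log(2nd)$ and folding gives $\kappa(g^n)\le d$. We prove that the exponent can be removed from the logarithmic bound.

\begin{theorem}\label{thmpoly}
Let $g\in\F[x]$ have degree $d\ge1$, and let $n\ge1$.
\begin{enumerate}
\item We have $\kappa(g^n)\le 68\log_2(2d)$.
\item If $g$ is irreducible, then $\kappa(g^n)\le h$ for every integer $h\ge1$ with $Q^h\ge d\min(\ell,\log_2(2n))$.
\item If $Q$ is not prime, then $\kappa(g^{2n})\le\kappa(g)$.
\end{enumerate}
\end{theorem}

Together with Friesen's theorem, this gives the best possible bound in degrees far beyond $Q/2$.

\begin{corollary}
We have $\kappa(g^n)=1$ in each of the following cases:
\begin{itemize}
\item $g$ is irreducible, $d\le Q/\ell$, and $n$ is arbitrary;
\item $g$ is irreducible and $n\le 2^{Q/d-1}$;
\item $Q$ is not prime, $d\le Q/2$, and $n$ is even.
\end{itemize}
\end{corollary}

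For a Gaussian integer $q$ with $|q|>1$, define $K_H(a/q)$ and $K_H(q)$ in the same way, using the moduli of the partial quotients in the Hurwitz (nearest Gaussian integer) continued fraction. Gonz\'alez Robert, Hussain and Shulga \cite{GHS} conjectured that $K_H(q)$ is bounded, and proved this for the powers of several small bases.

\begin{theorem}\label{thmgauss}
There is an absolute constant $C$ such that for every Gaussian prime $\pi$ and every $n\ge1$,
$$
K_H(\pi^n)\le C\sqrt{\log(2n)\,\log|\pi|}.
$$
\end{theorem}

Over the rational integers the method gives the following.

\begin{theorem}\label{thmint}
For every prime $p$ and every $n\ge1$ we have $K(p^n)\le36\log_2(2n)\log p$.
\end{theorem}

\begin{remark}
Theorem \ref{thmint} is stronger than Theorem \ref{shulga} for all $n$ up to about $2^{p/(36\log p)}$. In the range $n\asymp p^2$, which is discussed in \cite{Shulga}, it replaces $p-1$ by $O(\log^2p)$. The results announced in \cite{Shkredov,Zhang} are stronger than Theorem \ref{thmint} in order of magnitude; its advantages are a small explicit constant and an elementary proof. We prove neither the bound $K(q)\le5$ nor the full polynomial or Gaussian conjecture.
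\end{remark}

All three theorems follow from Proposition \ref{transfer}. It reduces the problem for $m^n$ to finding $O(\log 2n)$ \emph{consecutive} fractions $z/m,(z-1)/m,\ldots$ with small partial quotients. The reason is that the convergents of a folded continued fraction take very few values modulo $m$. In characteristic $\ell$ at most $\ell$ of these fractions are distinct, which is why the exponent disappears.

\section{Proof of the main results}

Let $R$ be one of the rings $\Z$, $\Z[i]$ and $\F[x]$. We call the first two the \emph{number case}. In the \emph{polynomial case} we put $|f|=Q^{\deg f}$ and $|0|=0$. For $a,D\in R$ with $|D|>1$, define
$$
\mu(a,D)=\min\left\{\frac{|uv|}{|D|}:\ u,v\in R\setminus\{0\},\ v\equiv au \pmod D\right\}.
$$
The relation of this quantity to continued fractions is classical (compare \cite{Korobov}).

\begin{lemma}\label{criterion}
Let $\gcd(a,D)=1$ and $\mu=\mu(a,D)$. In the three rings we have, respectively,
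$$
K(a/D)\le\mu^{-1},\qquad K_H(a/D)\le\mu^{-1}+2,\qquad Q^{\kappa(a/D)}=\mu^{-1}.
$$
\end{lemma}

\begin{proof}
Let $p_j/q_j$ be the convergents and $\alpha_j$ the complete quotients of $a/D=[a_0;a_1,\ldots,a_r]$. For $1\le j\le r$, the elements $u=q_{j-1}$ and $v=aq_{j-1}-Dp_{j-1}$ are non-zero, and
$$
\frac{|D|}{|uv|}=\left|\alpha_j+\frac{q_{j-2}}{q_{j-1}}\right|.
$$
Over $\Z$ the right-hand side is at least $a_j$. Over $\Z[i]$ it is at least $|a_j|-2$, since $|\alpha_j-a_j|<1$ and the moduli $|q_j|$ increase \cite{Hurwitz}. Over $\F[x]$ it equals $|a_j|$. This proves the upper bounds for the partial quotients.

Finally, in $\F[x]$ suppose that $v=au-Db$ and $0<|uv|<|D|$. Then $0<|a/D-b/u|<|u|^{-2}$. By Legendre's criterion $b/u$ is a convergent other than the last, so $(u,v)$ is a multiple of one of the pairs above. This gives equality.
\end{proof}

We next apply the folding construction \cite{PS} along the binary expansion of the exponent, as in \cite{N86,N87}. We need to keep track of the convergents modulo the base, so we state it in terms of vectors. Let $\nu(L)$ be the number of zeros in the binary expansion of $L\ge1$, and let $y$ be an indeterminate.

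\begin{lemma}\label{chain}
For every $L\ge1$ there are $\xi_0,\ldots,\xi_{L+1}\in\Z[y]^2$, with $\xi_0=(0,1)$, such that:
\begin{enumerate}
\item[(a)] $\det(\xi_j,\xi_{j+1})=\pm1$ for $0\le j\le L$, and $\det(\xi_0,\xi_{L+1})=\pm y^L$;
\item[(b)] for $1\le j\le L$ we have $c_j:=\det(\xi_{j-1},\xi_{j+1})=\pm y+b_j$, where the $b_j$ are integers with $|b_j|\le2$ and $|b_1|,|b_L|\le1$;
\item[(c)] at $y=0$, each $\xi_j$ equals $\pm(0,1)$ or $\pm(1,t)$ for an integer $0\le t\le\nu(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $L=1$ take $(0,1),(1,0),(y,1)$; here $b_1=0$. Given the sequence for $L$, we construct those for $2L+1$ and $2L$. Put $e=\xi_{L+1}$, and for $c\in\Z[y]$ let
$$
\tau_c(w)=w+c\det(w,e)\,e.
$$
This map has determinant $1$, fixes $e$, and satisfies
\begin{equation}\label{tau}
\det(w,\tau_cw')=\det(w,w')+c\det(w,e)\det(w',e).
\end{equation}
By (a) and (c), $e=\pm(0,1)$ at $y=0$. Hence at $y=0$ the map $\tau_c$ is $(X,Y)\mapsto(X,Y+c(0)X)$.

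For $2L+1$ take
$$
\xi_0,\ldots,\xi_L,\ e,\ \tau_y\xi_L,\ldots,\tau_y\xi_0.
$$
By \eqref{tau}, $\det(\xi_L,\tau_y\xi_L)=y$ and $\det(\xi_0,\tau_y\xi_0)=y^{2L+1}$. All other determinants in (a) and (b) are, up to sign, those of the old sequence, and the first and last ones in (b) are $\pm c_1$. Since $\tau_y$ is the identity at $y=0$ and $\nu(2L+1)=\nu(L)$, property (c) persists.

For $2L$ take
$$
\xi_0,\ldots,\xi_L,\ \tau_1\xi_L,\ldots,\tau_1\xi_0.
$$
Now $\det(\xi_L,\tau_1\xi_L)=1$ and $\det(\xi_0,\tau_1\xi_0)=y^{2L}$. The only new determinants in (b) are $\det(\xi_{L-1},\tau_1\xi_L)$ and $\det(\xi_L,\tau_1\xi_{L-1})$. Both have the form $\pm c_L\pm1$, so their constant terms have modulus at most $2$. The first and last determinants in (b) are $\pm c_1$ if $L\ge2$, and $\pm y\pm1$ if $L=1$. Thus (b) holds. At $y=0$ the map $\tau_1$ fixes $(0,1)$ and sends $(1,t)$ to $(1,t+1)$. Since $\nu(2L)=\nu(L)+1$, we get (c).
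\end{proof}

Now fix $m\in R$, with $|m|\ge6$ in the number case and $\deg m\ge1$ in the polynomial case. Substitute $y=m$ and put $D=m^L$. Then $\xi_{L+1}=(\varepsilon D,A)$, where $\varepsilon=\pm1$ and $A\equiv\pm1\pmod m$. For $w=(X,Y)\in R^2$ set
$$
u(w)=\det(w,\xi_0)=X,\qquad v(w)=\det(w,\xi_{L+1})=AX-\varepsilon DY.
$$
These linear forms satisfy
\begin{equation}\label{plucker}
u(w)v(w')-u(w')v(w)=-\varepsilon D\det(w,w').
\end{equation}
Let $(\gamma_1,\gamma_2)=(2/9,2/3)$ in the number case and $(\gamma_1,\gamma_2)=(1,1)$ in the polynomial case.

\begin{lemma}\label{shape}
If $w\in R^2$ and $u(w)v(w)\ne0$, then $w=\alpha\xi_j+\beta\xi_{j+1}$ for some $0\le j\le L$ and $\alpha,\beta\in R$ with
\begin{equation}\label{between}
|u(w)v(w)|\ge\gamma_1|\alpha\beta|\,|D|.
\end{equation}
Moreover,
\begin{equation}\label{vertex}
|u(\xi_j)v(\xi_j)|\ge\gamma_2|D|/|m|\qquad(1\le j\le L).
\end{equation}
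\end{lemma}

\begin{proof}
Put $U_j=|u(\xi_j)|$ and $V_j=|v(\xi_j)|$, so that $U_0=V_{L+1}=0$ and $U_1=V_L=1$. By Lemma \ref{chain} we have $\xi_{j+1}=\pm c_j\xi_j\pm\xi_{j-1}$.

Consider the number case. Here $4\le|c_j|\le|m|+2$, and induction from the two ends gives
$$
U_{j+1}\ge3U_j,\qquad V_j\ge3V_{j+1}\qquad(0\le j\le L).
$$
Thus $U_j/V_j$ increases from $0$ to $\infty$. Writing $u=u(w)$ and $v=v(w)$, choose $j$ with $U_j|v|\le V_j|u|$ and $V_{j+1}|u|\le U_{j+1}|v|$. The vectors $\xi_j,\xi_{j+1}$ form a basis of $R^2$. The coordinates of $w$ in this basis are $\alpha=\pm\det(w,\xi_{j+1})$ and $\beta=\pm\det(w,\xi_j)$. Three applications of \eqref{plucker} give
$$
|\alpha D|\le2U_{j+1}|v|,\qquad |\beta D|\le2V_j|u|,\qquad
|D|\ge U_{j+1}V_j-U_jV_{j+1}\ge\tfrac89U_{j+1}V_j,
$$
and \eqref{between} follows. For any $1\le j\le L$ we also have
$$
|D|\le U_{j+1}V_j+U_jV_{j+1}\le\left(|m|+2+\tfrac13+\tfrac13\right)U_jV_j\le\tfrac32|m|\,U_jV_j,
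$$
which is \eqref{vertex}.

In the polynomial case $|c_j|=|m|$. Hence $U_j=|m|^{j-1}$ for $j\ge1$ and $V_j=|m|^{L-j}$ for $j\le L$, which gives \eqref{vertex}. With $j$ chosen as before, the ultrametric inequality gives $|\alpha D|\le U_{j+1}|v|$ and $|\beta D|\le V_j|u|$. Since $U_{j+1}V_j=|D|$, we obtain \eqref{between}.
\end{proof}

If $\alpha\beta=0$ in Lemma \ref{shape}, then $w$ is a non-zero multiple of one of $\xi_1,\ldots,\xi_L$, because $u(w)v(w)\ne0$. The pairs $(u(w),v(w))$ are exactly the solutions of $v\equiv Au\pmod D$. The lemma therefore contains the usual folding bound
\begin{equation}\label{folded}
\mu(A,m^L)\ge\gamma_2/|m|.
\end{equation}
We now multiply the denominator by one more factor $m$. This leaves one base-$m$ digit of the numerator free, and the next proposition describes the effect of choosing it. Put $s(1)=1$ and $s(n)=1+\nu(n-1)$ for $n\ge2$, so that
$$
s(n)\le\log_2(2n).
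$$

\begin{proposition}\label{transfer}
Let $m$ be as above, $n\ge2$, $z\in R$ and $0<\rho\le1$. Suppose that
\begin{equation}\label{hyp}
\mu(z-t,m)\ge\rho\quad\text{and}\quad|\gcd(z-t,m)|^2\le\rho^{-1}\qquad\text{for } t=0,1,\ldots,s(n)-1.
\end{equation}
Then there is an $a$ coprime to $m$ with $\mu(a,m^n)\ge\rho/9$ in the number case, and $\mu(a,m^n)\ge\rho$ in the polynomial case.
\end{proposition}

\begin{proof}
Take $L=n-1$ and
$$
a=A-\varepsilon Dz.
$$
Then $a\equiv\pm1\pmod m$. For $w=(X,Y)$ put $\chi(w)=Y-zX$. Since $v(w)=au(w)-\varepsilon D\chi(w)$, the solutions of $v\equiv au\pmod{m^n}$ are the pairs $(u(w),v(w))$ with
$$
\chi(w)\equiv0\pmod m.
$$
Take such a $w$ with $u(w)v(w)\ne0$, and write it as in Lemma \ref{shape}. All congruences below are modulo $m$.

\textbf{Case 1: $\alpha\beta=0$.} Then $w=\lambda\xi_k$ with $\lambda\ne0$ and $1\le k\le L$. By Lemma \ref{chain}(c), $\chi(\xi_k)$ is congruent to $\pm1$ or to $\pm(z-t)$ with $0\le t<s(n)$. Since $\lambda\chi(\xi_k)\equiv0$, the second condition in \eqref{hyp} gives $|\lambda|^2\ge\rho|m|^2$. By \eqref{vertex},
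$$
|u(w)v(w)|\ge\gamma_2\rho|m|^n,
$$
which suffices.

\textbf{Case 2: $\alpha\beta\ne0$.} The values of $\xi_j$ and $\xi_{j+1}$ at $y=0$ are integer vectors with determinant $\pm1$. By Lemma \ref{chain}(c), up to order and signs they are either $(0,1),(1,t)$ or $(1,t),(1,t+1)$. Here $t$, and in the second alternative also $t+1$, lies in $[0,s(n)-1]$. We interchange $\alpha,\beta$ and change their signs accordingly.

In the first alternative, $\chi(w)\equiv0$ reads $\alpha\equiv(z-t)\beta$. Hence $|\alpha\beta|\ge\rho|m|$.

In the second alternative, it reads $\alpha(z-t)+\beta(z-t-1)\equiv0$. With $\sigma=\alpha+\beta$ this gives
$$
\beta\equiv(z-t)\sigma,\qquad-\alpha\equiv(z-t-1)\sigma.
$$
If $\sigma=0$, then $m$ divides $\alpha$ and $\beta$, so $|\alpha\beta|\ge\rho|m|$. Otherwise \eqref{hyp} gives $|\sigma|\min(|\alpha|,|\beta|)\ge\rho|m|$. We have $|\sigma|\le2\max(|\alpha|,|\beta|)$, and the factor $2$ can be omitted for polynomials.

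In both alternatives, therefore, $|\alpha\beta|\ge\rho|m|/2$ in the number case and $|\alpha\beta|\ge\rho|m|$ in the polynomial case. Now \eqref{between} completes the proof.
\end{proof}

It remains to choose $z$. We do this by Korobov's counting argument, applied modulo $m$ instead of $m^n$.

\begin{proof}[Proof of Theorem \ref{thmpoly}]
By \eqref{folded} and Lemma \ref{criterion} we have $\kappa(g^n)\le d$. So in (1) we may assume $d\ge2$, and in (2) we may assume $h<d$.

\textbf{Part (1).} Let $z$ be a uniformly random residue modulo $g$. We first show that, for every integer $h\ge1$,
\begin{equation}\label{prob1}
\Pr\left(\mu(z,g)\le Q^{-h}\right)\le dQ^{1-h}.
\end{equation}
The event means that $v\equiv zu\pmod g$ for a monic $u$ of some degree $k\le d-h$ and a non-zero $v$ of degree at most $d-h-k$. Fix $u$ and put $b=\gcd(u,g)$. Then $v$ must be a multiple of $b$, which leaves at most $Q^{d-h-k+1}/|b|$ choices, and each gives $|b|$ residues $z$. Summing over the $Q^k$ choices of $u$ and over the at most $d$ values of $k$ proves \eqref{prob1}.

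Next put $G=\deg\gcd(z,g)$ and $J=34\log_2(2d)$. We claim that
\begin{equation}\label{prob2}
\Pr(G\ge J)\le\frac1{4Q}.
\end{equation}
Suppose first that $Q\ge d^2$, so that $Q\ge4$. Since $g$ has at most $\binom dk\le d^k$ monic divisors of degree $k$, the probability is at most
$$
\sum_{k\ge6}(d/Q)^k\le\sum_{k\ge6}Q^{-k/2}\le2Q^{-3}\le\frac1{4Q}.
$$
Suppose now that $Q<d^2$. Put $k=\lceil\log_Qd\rceil$ and $\theta=2^{1/(2k)}$. By the Chinese remainder theorem, the distinct irreducible factors of $g$ contribute independently to $G$. A factor of degree $e$ contributes to the expectation of $\theta^G$ a multiplier of at most
$$
1+\sum_{r\ge1}\frac{\theta^{re}-\theta^{(r-1)e}}{Q^{re}}
=1+\frac{\theta^e-1}{Q^e-\theta^e}\le1+\frac{4(\theta^e-1)}{Q^e}.
$$
For $e\le k$ we have $\theta^e-1\le e/(2k)$, and there are at most $Q^e/e$ monic irreducible polynomials of degree $e$. The terms $4(\theta^e-1)Q^{-e}$ with $e\le k$ therefore add up to at most $2$. There are at most $d$ other terms, each at most $4(\theta/Q)^k\le4\sqrt2/d$. Hence the expectation of $\theta^G$ is at most $\exp(8)<2^{12}$, and
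$$
\Pr(G\ge J)\le2^{12-J/(2k)}.
$$
Since $k\le\log_2(2d)$ and $k\log_2Q\le\log_2(dQ)\le3\log_2d$, we have $J\ge2k(14+\log_2Q)$. This proves \eqref{prob2}.

For $h=\lceil\log_2d\rceil+4$, the right-hand side of \eqref{prob1} is at most $1/(4Q)$. The integers $t$ take at most $Q$ values in $\F$. So there is a $z$ for which every $z-t$ avoids the events in \eqref{prob1} and \eqref{prob2}. As $h\le2J$, this $z$ satisfies \eqref{hyp} with $m=g$ and $\rho=Q^{-2J}$. Proposition \ref{transfer} and Lemma \ref{criterion} give $\kappa(g^n)\le2J$ for all $n\ge2$.

For $n=1$, list the distinct monic irreducible factors $P_1,P_2,\ldots$ of $g$ in order of degree. There are at most $\sum_{j\le e}Q^j/j\le Q^e$ monic irreducible polynomials of degree at most $e$, so $|P_j|\ge\max(2,j)$. The proportion of units modulo $g$ is therefore at least $\frac12\prod_{j=2}^d(1-1/j)=1/(2d)$. For $h=2\lceil\log_2d\rceil+3$ the right-hand side of \eqref{prob1} is at most $1/(4d)$. Thus $\kappa(g)\le h\le2J$.

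\textbf{Part (2).} Call a residue $z$ \emph{bad} if $z\equiv0\pmod g$ or $\mu(z,g)<Q^{-h}$. In the latter case $v\equiv zu\pmod g$ with $u$ monic, $v\ne0$ and $\deg u+\deg v\le d-h-1$. Since $g$ is irreducible, the pair $(u,v)$ determines $z$. So the number of bad residues is at most
$$
1+\sum_{k=0}^{d-h-1}Q^k\left(Q^{d-h-k}-1\right)<dQ^{d-h}.
$$
The integers $0\le t<s(n)$ take at most $\min(\ell,\log_2(2n))\le Q^h/d$ values in $\F$. Hence there is a $z$ for which none of the corresponding residues $z-t$ is bad. For $n=1$ take $z$ as the numerator. For $n\ge2$ apply Proposition \ref{transfer} with $\rho=Q^{-h}$.

\textbf{Part (3).} Let $h=\kappa(g)$. By Lemma \ref{criterion} there is a $b$ coprime to $g$ with $\mu(b,g)=Q^{-h}$. We claim that
\begin{equation}\label{square}
\mu(c+bg,g^2)\ge Q^{-h}\qquad\text{for every } c\in\F\setminus\{0\}.
\end{equation}
Let $v\equiv(c+bg)u\pmod{g^2}$ with $uv\ne0$. Then $v=cu+gr$ for a polynomial $r$ with $r\equiv bu$ and $cr\equiv bv\pmod g$. If $r=0$, then $g$ divides $u$ and $v$, so $|uv|\ge|g|^2$. Otherwise both $|ur|$ and $|vr|$ are at least $Q^{-h}|g|$, while $|gr|\le\max(|u|,|v|)$. Hence
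$$
|uv|\ge|gr|\min(|u|,|v|)\ge Q^{-h}|g|^2,
$$
which proves \eqref{square}.

Choose $\omega\in\F$ outside the prime field and put $z=\omega+bg$. For every integer $t$ we have $\omega-t\ne0$. Thus $z-t$ is coprime to $g$, and \eqref{hyp} holds with $m=g^2$ and $\rho=Q^{-h}$. For $n=1$ take $z$ as the numerator, and for $n\ge2$ apply Proposition \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgauss}]
Put $s=s(n)$. Suppose first that $|\pi|\ge6$ and $|\pi|^2>2s$. Let $M=\sqrt{128s\log|\pi|}$ and $Y=|\pi|/M$. Call a residue $z$ \emph{bad} if $z\equiv0\pmod\pi$ or $\mu(z,\pi)<1/M$.

There are at most $8r^2$ non-zero Gaussian integers of modulus at most $r$. Also, exactly $8k$ Gaussian integers $u$ satisfy $\max(|\operatorname{Re}u|,|\operatorname{Im}u|)=k$ for each $k\ge1$. So for $Y\ge1$ the number of pairs with $0<|uv|<Y$ is at most
$$
\sum_{0<|u|\le Y}\frac{8Y^2}{|u|^2}\le64Y^2(1+\log Y)\le64Y^2\log|\pi|=\frac{|\pi|^2}{2s},
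$$
and for $Y<1$ there are no such pairs. Each pair determines one residue $z$ with $v\equiv zu\pmod\pi$. Since $s(1+|\pi|^2/(2s))<|\pi|^2$, there is a $z$ such that none of $z,z-1,\ldots,z-s+1$ is bad. Use $z$ itself if $n=1$, and Proposition \ref{transfer} with $\rho=1/M$ if $n\ge2$. Lemma \ref{criterion} gives $K_H(\pi^n)\le9M+2$.

If $|\pi|\ge6$ and $|\pi|^2\le2s$, then \eqref{folded} gives $K_H(\pi^n)\le\frac32|\pi|+2\ll\sqrt s$.

Finally let $|\pi|<6$, and write $n=6L+r$ with $0\le r\le5$. The case $L=0$ involves only finitely many denominators. For $L\ge1$, apply \eqref{folded} with $m=\pi^6$, which has modulus at least $8$. Directly from the definition of $\mu$,
$$
\mu(A,\pi^n)\ge|\pi|^{-r}\mu(A,m^L)\gg1,
$$
so $K_H(\pi^n)\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmint}]
Put $s=s(n)$. If $p\le\max(5,2s)$, then Theorem \ref{shulga} and Niederreiter's bounds give $K(p^n)\le\max(4,2s)\le36s\log p$.

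Otherwise let $M=4s\log p$. Call a residue $z$ \emph{bad} if $z\equiv0\pmod p$ or $\mu(z,p)<1/M$. The number of integer pairs with $u\ge1$ and $0<u|v|<p/M$ is at most
$$
\sum_{u\le p/M}\frac{2p}{Mu}\le\frac{2p\log p}{M}=\frac p{2s},
$$
and each determines one residue $z$ with $v\equiv zu\pmod p$. Since $s(1+p/(2s))<p$, there is a $z$ such that none of $z,z-1,\ldots,z-s+1$ is bad. As in the previous proof, we obtain an $a$ coprime to $p$ with $\mu(a,p^n)\ge1/(9M)$. Reducing $a$ modulo $p^n$ and applying Lemma \ref{criterion}, we find
$$
K(p^n)\le9M\le36\log_2(2n)\log p.\qedhere
$$
\end{proof}

\begin{remark}
Proposition \ref{transfer} loses only an absolute constant, and nothing at all for polynomials. The logarithms in our theorems come entirely from the choice of $z$. In characteristic $2$, for example, suppose that $z$ and $z+1$ are both coprime to $g$. Then
$$
\kappa(g^n)\le\max\left(\kappa\Big(\frac zg\Big),\ \kappa\Big(\frac{z+1}g\Big)\right)\qquad\text{for all } n\ge1,
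$$
so two continued fractions with denominator $g$ control every power of $g$.
\end{remark}

\end{document}
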